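\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Replica symmetry for upper tails of irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition a dense random graph to contain too many copies of a fixed graph $H$. Does it look like a random graph of higher density? Lubetzky and Zhao answered this for regular $H$ and left the irregular case open. We give a criterion that depends only on the degrees of $H$. It determines the whole phase diagram when the maximum degree is at most twice the minimum degree, and so for paths, grids and almost all graphs. For every $H$, it is exact once the edge probability is below a constant depending on $H$. Some restriction is needed, since the criterion is not always sufficient for stars with at least 16 edges.
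\end{abstract}

\section{Introduction}

This paper studies when the cheapest way for the random graph $G(n,p)$ to gain extra copies of an irregular graph is to raise its edge density uniformly.

The question comes from the work of Chatterjee and Varadhan \cite{cv}. We begin with the notions used in their theorem.

\begin{notation}
$H$ is a simple graph with $e\ge1$ edges and no isolated vertices. Its vertices are $1,\dots,N$, with degrees $\delta=d_1\le\dots\le d_N=\Delta$. We fix $0<p<r<1$ and write
$$h_p(w)=w\log\frac wp+(1-w)\log\frac{1-w}{1-p}.$$
\end{notation}

\begin{definition}
A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Put $t(H,W)=\int\prod_{ij\in E(H)}W(y_i,y_j)\,dy_1\cdots dy_N$ and
\begin{equation}\label{var}
\varphi=\min\Big\{\iint h_p(W):\ W\text{ is a graphon with }t(H,W)\ge r^e\Big\}.
\end{equation}
The pair $(p,r)$ is \emph{replica symmetric} for $H$ if the constant $r$ attains this minimum.
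\end{definition}

\begin{theorem}{\bf (Chatterjee and Varadhan, 2011, \cite{cv}; see also \cite{lz})}
The homomorphism density of $H$ in $G(n,p)$ is at least $r^e$ with probability $\exp(-(\varphi+o(1))n^2/2)$. Conditioned on this event, the cut distance from $G(n,p)$ to the set of minimizers of (\ref{var}) tends to $0$ in probability.
\end{theorem}

For regular graphs the replica symmetric pairs are known.

\begin{theorem}{\bf (Lubetzky and Zhao, 2015, \cite{lz})}\label{lzthm}
Let $\Delta\ge2$. If $(r^\Delta,h_p(r))$ lies on the convex minorant of $x\mapsto h_p(x^{1/\Delta})$, then $(p,r)$ is replica symmetric. If $H$ is regular, the converse also holds.
\end{theorem}

They left open the problem of finding the phase boundary for irregular graphs. Bhattacharya, Ganguly, Lubetzky and Zhao \cite{bglz} found the asymptotics of $\varphi$ for every $H$ as $p\to0$ with $r/p$ fixed, but this does not locate the boundary. To our knowledge, the boundary has not been determined for any connected irregular graph, including the 2-edge path.

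We determine it for all graphs with $\Delta\le2\delta$. For all other graphs we determine it when $p$ is small or $r$ is close to $1$. In the remaining range we prove only a necessary condition, and we show that it need not be sufficient there.

Our plan is the one that Nagy \cite{nagy} used for 4-edge paths in graphs of given edge density. He bounds the subgraph density by an expression in the degrees that loses nothing on the expected extremal examples. He then takes an optimizer of this relaxed problem, reduces it to two steps by convexity, and finishes by calculation. Here the degrees are replaced by norms of the rows of $W$, and the convexity is of fourth order.

Several ingredients are borrowed. The perturbation on a small set of vertices follows \cite{lz}, and Kenyon, Radin, Ren and Sadun \cite{krrs} studied such perturbations for irregular graphs at fixed edge density. Our use of H\"older's inequality is a mixed-norm form of Finner's inequality \cite{finner}, in the spirit of \cite{sssz}. Lemma \ref{cheb} is standard in the theory of Chebyshev systems \cite{ks}. We also need the two-variable case of a tensorization inequality.

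\begin{theorem}{\bf (Lata{\l}a and Oleszkiewicz, 2000, \cite{lo})}\label{lothm}
Let $1\le\theta\le2$, and let $F\ge0$ be a bounded measurable function on a product of two probability spaces. If $\E_i$ denotes averaging over the $i$-th variable, then
$$\E(\E_1F)^\theta+\E(\E_2F)^\theta\le\E F^\theta+(\E F)^\theta.$$
\end{theorem}

\section{Proof of the main result}

\begin{theorem}\label{main}
Let $\psi(x)=\frac1{2e}\sum_{i=1}^N(x^{d_i}-1)$, and consider the condition
\begin{equation}\label{crit}
h_p(w)\ge h_p(r)+rh_p'(r)\,\psi(w/r)\qquad\text{for all }0\le w\le1.
\end{equation}
For every $H$, this condition is necessary for replica symmetry. It is also sufficient in each of the following cases, and the constant $r$ is then the only minimizer.
\begin{enumerate}
\item[(a)] $\Delta\le2\delta$.
\item[(b)] $H$ is arbitrary and $\min(p,1-r)<c_H$, where $c_H>0$ depends only on $H$.
\end{enumerate}
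\end{theorem}

\begin{proof}
Put $\lambda=rh_p'(r)>0$. We start with necessity. If (\ref{crit}) fails at $w$, choose $\kappa$ with
$$2(h_p(w)-h_p(r))/\lambda<\kappa<2\psi(w/r).$$
For small $c>0$, let $W(y,y')=w$ if $\min(y,y')<c$, and $W(y,y')=r(1-\kappa c)$ otherwise. Then
\begin{align*}
r^{-e}t(H,W)&=1+ce\big(2\psi(w/r)-\kappa\big)+O(c^2)>1,\\
\iint h_p(W)-h_p(r)&=c\big(2h_p(w)-2h_p(r)-\kappa\lambda\big)+O(c^2)<0.
\end{align*}
So the constant is not a minimizer.

For sufficiency, put $X=W/r$ and regard it as a random variable with values in $[0,1/r]$. Let $J(x)=h_r(rx)$. Then $h_p(rx)-h_p(r)=J(x)+\lambda(x-1)$, so (\ref{crit}) becomes
\begin{equation}\label{crit2}
J(x)\ge\lambda\big(\psi(x)-x+1\big)\qquad(0\le x\le1/r).
\end{equation}
Assuming this, we must show that $t(H,X)\ge1$ implies
\begin{equation}\label{goal}
\E J(X)+\lambda(\E X-1)>0\qquad\text{unless }X=1\text{ almost surely}.
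\end{equation}

\begin{notation}
An edge has type $(a,b)$ if its ends have degrees $a\le b$. Angle brackets denote the average over the edges of $H$. For example, $\psi(x)=\big\langle\frac{x^a-1}{2a}+\frac{x^b-1}{2b}\big\rangle$. We write
$$\|X\|_d=(\E X^d)^{1/d},\qquad N_{a,b}=\Big(\int\|X(y,\cdot)\|_a^b\,dy\Big)^{1/b}.$$
\end{notation}

Integrate the variables of $t(H,X)$ in the order $y_1,\dots,y_N$, using H\"older's inequality with $d_i$ equal exponents at step $i$. At that step exactly $d_i$ factors depend on $y_i$. They are $X(y_i,y_j)$ for the neighbours $j>i$, and $\|X(y_i,\cdot)\|_{d_j}$ for the neighbours $j<i$. This gives
\begin{equation}\label{holder}
\frac1e\log t(H,X)\le\langle\log N_{a,b}\rangle.
\end{equation}
If $b\le2a$, Theorem \ref{lothm} with $F=X^a$ and $\theta=b/a$ gives $2N_{a,b}^b\le\|X\|_a^b+\|X\|_b^b$. So in case (a),
$$\frac1e\log t(H,X)\le G(X):=\Big\langle\frac1b\log\frac{S}{2}\Big\rangle,\qquad\text{where } S=S_{a,b}=\|X\|_a^b+\|X\|_b^b.$$
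The bound $G(X)$ depends only on the distribution of $X$. Part (a) therefore follows from the next statement.

\begin{theorem}\label{thm2}
Suppose that $\Delta\le2\delta$ and that (\ref{crit2}) holds. Then every random variable $X$ with values in $[0,1/r]$ and $G(X)\ge0$ satisfies (\ref{goal}).
\end{theorem}

\begin{proof}
First let $\Delta\le2$. Write $\E X=1-\varepsilon$ and $\E X^2=1+\eta$. Since $J(x)>0$ for $x\ne1$, we may assume $0<\varepsilon\le1$. Let $\pi$ be the proportion of edge ends that lie at vertices of degree 2, and let $f$ be the proportion of edges of type $(1,2)$. Then $f\le2\min(\pi,1-\pi)$. The inequality $\log x\le x-1$ gives
$$0\le G(X)\le-(1-\pi)\varepsilon+\frac{\pi\eta}2+\frac{f\varepsilon^2}4.$$
Hence $\pi>0$, and with $\phi=f/(2\pi)\le1$ we have
\begin{equation}\label{eta}
\eta\ge\phi\varepsilon,\qquad \E(X-1)^2=\eta+2\varepsilon\ge\frac{2\varepsilon}\pi-\phi\varepsilon^2.
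\end{equation}

Let $j(z)=\sum_{n\ge1}\frac{z^n}{2n(2n-1)}$, so that $h_{1/2}(w)=j((2w-1)^2)$. Put $z=(2rx-1)^2$ and $z_0=(2r-1)^2$, and write $j',j''$ for the derivatives at $z_0$. Then
$$J(x)=\big[j(z)-j(z_0)-j'\cdot(z-z_0)\big]+4r^2j'\cdot(x-1)^2.$$
The bracket is nonnegative and vanishes at $x=(1-r)/r$. For $r=1/2$ it is $O((x-1)^4)$. As $\psi(x)-x+1=\pi(x-1)^2/2$, condition (\ref{crit2}) is equivalent to
\begin{equation}\label{pathcond}
\lambda\pi\le8r^2j'.
\end{equation}
For $x=X$, the mean of $z-z_0$ is $4r(\varepsilon+r\eta)\ge4r\varepsilon(1+r\phi)$. The second derivative of $j$ is positive and increasing, so Jensen's inequality and (\ref{eta}) give
$$\E J(X)\ge\frac{8r^2j'}{\pi}\,\varepsilon+4r^2\varepsilon^2\big(2j''(1+r\phi)^2-\phi j'\big).$$
Comparing the coefficients of the power series shows that $j'\le(3-z_0)j''<2(1+2r)j''$. Also $\phi(1+2r)\le(1+r\phi)^2$. So the last term is positive, and (\ref{pathcond}) gives $\E J(X)>\lambda\varepsilon$, which is (\ref{goal}).

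\medskip
From now on let $\delta\ge2$. We need a comparison principle. Fix $0<u_0<v_0$ and a set of exponents $T=\{t_0<t_1<t_2<t_3\}$. Let
$$D=x\frac{d}{dx},\qquad Q_T(t)=\prod_{i=0}^3(t-t_i),\qquad \DD_T=Q_T(D),$$
so that $\DD_Tx^d=Q_T(d)x^d$. By Descartes' rule of signs, a nonzero combination of four powers of $x$ has at most three positive zeros, counted with multiplicity. Hence there is a unique function
$$E_{T,d}(x)=-x^d+\sum_{t\in T}c_tx^t$$
that vanishes together with its derivative at $u_0$ and $v_0$.

\begin{lemma}\label{cheb}
(i) Let $g$ be smooth on an open subinterval of $(0,\infty)$ containing $u_0,v_0$, with $g=g'=0$ at both points. If $\DD_Tg\ge0$, then $g\ge0$. If in addition $\DD_Tg$ has finitely many zeros, then $g>0$ outside $\{u_0,v_0\}$.

(ii) Let $t_2<b<t_3$. Obtain $T'$ by moving one of $t_1,t_2,t_3$ towards $b$, keeping the strict order of the five numbers. Then $E_{T,b}\ge E_{T',b}$.
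\end{lemma}

\begin{proof}
Suppose that $\DD_Tg\ge0$ has finitely many zeros and that $g$ vanishes at a third point. Since $(D-t)g=x^{t+1}(x^{-t}g)'$, Rolle's theorem gives four distinct zeros of $(D-t_0)g$. It then gives two distinct zeros of $g_3=(D-t_2)(D-t_1)(D-t_0)g$. This is impossible, because $x^{-t_3}g_3$ is strictly increasing.

Next let $g_0=-E_{T,t_3+1}$. Then $\DD_Tg_0>0$, and $g_0>0$ outside $\{u_0,v_0\}$ by Descartes' rule. If $\DD_Tg\ge0$ and $g$ is negative somewhere, then $g+\kappa g_0$ has a third zero for some $\kappa>0$. We have just excluded this, so (i) holds.

The function $E_{T',b}$ has five terms and four positive zeros with multiplicity. In increasing order of the exponents, its coefficients therefore have signs $+,-,+,-,+$. Let $t'$ be the new exponent and $c'$ its coefficient. In each of the three cases $c'$ and $Q_T(t')$ have opposite signs. So $\DD_T(E_{T,b}-E_{T',b})=-c'Q_T(t')x^{t'}>0$, and (i) applies.
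\end{proof}

For $\mu>0$ define
$$L_\mu(X)=\mu\big(G(X)-\E X+1\big)-\E J(X).$$
This is a continuous map from the compact space of distributions on $[0,1/r]$ to $[-\infty,\infty)$. So it has a maximum, which is at least $L_\mu(1)=0$. The main step is to show that a nonconstant maximizer never ties with the constant $1$.

\begin{lemma}\label{notie}
If a nonconstant $X$ maximizes $L_\mu$, then $L_\mu(X)>0$.
\end{lemma}

\begin{proof}
Mix the distribution of $X$ with a small point mass at $x$. The resulting derivative of $L_\mu$ is $-\sigma(x)$, where
$$\sigma(x)=J(x)-\E J(X)+\mu(x-\E X)-\mu\Big\langle\frac{\frac ba\|X\|_a^{b-a}(x^a-\E X^a)+x^b-\E X^b}{bS}\Big\rangle.$$
Thus $\sigma\ge0$. Since $\E\sigma(X)=0$, the function $\sigma$ vanishes on the support of $X$. Its derivative tends to $-\infty$ at $0$ and to $+\infty$ at $1/r$. So all its zeros are interior, and $\sigma'$ vanishes at them.

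Put $\alpha=\max(2,2\delta/3)$, $\beta=9\alpha/2$ and $T=\{0,1,\alpha,\beta\}$. Then $\alpha\le\delta$ and $\beta\ge3\delta$, so $Q_T(d)\le0$ for every degree $d$ of $H$. With $\tau=1/(1-rx)$ we have $D(D-1)J=\tau-1$ and $D\tau=\tau^2-\tau$. Hence
$$\DD_TJ=(\tau-1)\big(2\tau^2-(\alpha+\beta+1)\tau+\alpha\beta\big).$$
Since $(\alpha+\beta+1)^2\le(6\alpha)^2=8\alpha\beta$, this is positive on $(0,1/r)$ except possibly at one point. The same holds for $\DD_T\sigma\ge\DD_TJ$. By Lemma \ref{cheb}(i), $X$ takes exactly two values $u_0<v_0$.

Let $\Lambda(S)=S\log(S/2)-S+2\ge0$. Substituting $x=1$ in the definition of $\sigma$ gives
\begin{equation}\label{LR}
L_\mu(X)=\sigma(1)-\mu\Big\langle\frac{R}{bS}\Big\rangle,\qquad
R=1-\|X\|_a^b-\frac ba\|X\|_a^b\big(\|X\|_a^{-a}-1\big)-\Lambda(S).
\end{equation}
If $a=b$, then $R=-\Lambda(S)\le0$. For any edge, put $M=\|X\|_a^{b/2}$ and $Y=\E X^b$, so that $S=M^2+Y\ge2M^2$. The quantity $(x^{-a}-1)/a$ is nondecreasing in $a$, and $a\ge b/2$. Therefore
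$$R\le(1-M)^2-\Lambda(S).$$
If $M\ge1$, then $\Lambda(S)\ge\Lambda(2M^2)\ge2(M-1)^2$, so $R\le-(M-1)^2$. If $M<1$, put $\varepsilon=1-M$ and $U=Y-1+\varepsilon^2$. Then $2-S=2\varepsilon-U$, and the bound $\Lambda(S)\ge(2-S)_+^2/4$ gives
\begin{equation}\label{RU}
R\le\max_{t\le U}\big(\varepsilon t-t^2/4\big).
\end{equation}

If $u_0\ge1$, then $M>1$ for every edge. If $v_0\le1$, then $0<M<1$ and $Y\le\E X^a\le M$, so $U<0$ for every edge. In both cases all the numbers $R$ are negative, and (\ref{LR}) proves the lemma.

So assume $u_0<1<v_0$. Apply Lemma \ref{cheb}(i) to
$$\sigma-\mu\Big\langle\frac{\frac ba\|X\|_a^{b-a}E_{T,a}+E_{T,b}}{bS}\Big\rangle,$$
whose image under $\DD_T$ is $\DD_TJ$. The same lemma gives $E_{T,d}\ge0$ for every degree $d$. Hence $\sigma(1)>\mu\langle E_{T,b}(1)/(bS)\rangle$. By (\ref{LR}), it remains to prove for each edge that
\begin{equation}\label{edge}
R\le E_{T,b}(1).
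\end{equation}
We may assume $R>0$. Then $a<b$, $M<1$ and $U>0$.

Let $k=4$ if $b>3\delta/2$, and $k=3$ otherwise. Since $b$ is an integer with $2\le\delta\le a<b\le2\delta$, in both cases
$$1\le b/k,\qquad\alpha\le2b/k\le a,\qquad b<6b/k\le\beta.$$
Move $\alpha$ to $2b/k$, then $1$ to $b/k$, and then $\beta$ to $6b/k$. Call the resulting set $T'$. Lemma \ref{cheb}(ii) gives $E_{T,b}\ge E_{T',b}$. Put
$$z=x^{b/k},\quad u=u_0^{b/k},\quad v=v_0^{b/k},\quad s=u+v,\quad P=uv,\quad\gamma=(1-u)(v-1)=s-1-P>0.$$
Now $E_{T',b}$ is $-z^k$ plus a combination of $1,z,z^2,z^6$. In the product $(z^2-sz+P)^2(z^2+2sz+C)$, the coefficients of $z^5,z^4,z^3$ are
$$0,\qquad C-3s^2+2P,\qquad -2s(C-s^2-P).$$
Choosing $C$ to remove the unwanted power and normalizing, we get
\begin{equation}\label{Eformula}
E_{T',b}(1)=\gamma^2\,\frac{(1+s)^2+P}{2s^2-3P}\quad(k=4),\qquad
E_{T',b}(1)=\gamma^2\,\frac{1+2s+3s^2-2P}{2s(2s^2-3P)}\quad(k=3).
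\end{equation}

Next we bound $R$. Let $Z=X^{b/k}$ and $\zeta=1-\E Z^2$. As $a\ge2b/k$, we have $1>M\ge(\E Z^2)^{k/4}\ge\E Z^2$. So $\varepsilon\le\zeta\le1-u^2$. Since $Z$ takes only the values $u$ and $v$, the variable $Z^k$ is an affine function of $Z^2$. This gives $Y-1=\Gamma-K\zeta$, where, with $\omega=P/s<1$,
$$K=s^2-2P,\quad\Gamma=\gamma(1+s+P)\quad(k=4),\qquad
K=s-\omega,\quad\Gamma=\gamma(1+\omega)\quad(k=3).$$
Let $q(t)=t^2-Kt+\Gamma$. Then $0<U\le q(\zeta)$, while $q(1-u^2)=u^4+u^k-2u^2<0$. So $q$ has real roots $c_0<c$, and $\zeta<c_0$. It follows that $U\le(c_0-\zeta)(c-\zeta)\le\Gamma-c\zeta$. For $0\le t\le U$ we thus have $\varepsilon\le\zeta\le(\Gamma-t)/c$, and (\ref{RU}) yields
\begin{equation}\label{Rc}
R\le\max_t\Big(\frac{(\Gamma-t)t}c-\frac{t^2}4\Big)=\frac{\Gamma^2}{c(c+4)}.
\end{equation}

{\it Case $k=4$}: Here $q(s^2/2)=-(K/2-1)^2\le0$, so $c\ge s^2/2$. From $s>1+P$ we get
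$$\frac{(1+s+P)^2}{(1+s)^2}\le\frac{(2+2P)^2}{(2+P)^2}\le1+P.$$
By (\ref{Eformula}) and (\ref{Rc}), it is enough to show that $(1+P)(2s^2-3P)\le s^4/4+2s^2$. This is equivalent to
$$(s^2/2-2P)^2+3P-P^2\ge0,$$
which is clear for $P\le3$. For $P>3$ we have $s^2/2-2P\ge(P-1)^2/2\ge P-1$, so the left side is at least $P+1$.

{\it Case $k=3$}: Here $\gamma=(K+\omega)(1-\omega)-1$. Using $K^2/4\ge K-1$, we get
$$q\big(K(1+\omega)/2\big)=(1+\omega)\big(\gamma-K^2(1-\omega)/4\big)\le-(1+\omega)\omega^2.$$
So $c\ge K(1+\omega)/2$. Also $K\ge3\omega$, because $P\le s^2/4$. Hence $3K(1+\omega)+24\ge9\omega+24\ge16(1+\omega)$, and
$$R\le\frac{4\gamma^2(1+\omega)}{K\big(K(1+\omega)+8\big)}\le\frac{3\gamma^2}{4K}\le\frac{3\gamma^2}{4s-6\omega}\le E_{T',b}(1).$$
This proves (\ref{edge}) and the lemma.
\end{proof}

We return to Theorem \ref{thm2}. A constant $x\ne1$ has $L_\mu(x)=\mu(\log x-x+1)-J(x)<0$. Together with Lemma \ref{notie}, this shows that
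\begin{equation}\label{unique}
\text{if }\max L_\mu=0,\text{ then }X=1\text{ is the only maximizer.}
\end{equation}
Suppose that $\max L_\lambda>0$, and let $\mu_0$ be the infimum of those $\mu>0$ with $\max L_\mu>0$. Then $\mu_0<\lambda$. Choose $\mu_n\to\mu_0$ and $X_n$ with $L_{\mu_n}(X_n)>0$, such that $X_n$ converges in distribution to some $X_*$. If $\mu_0=0$, then $\E J(X_*)=0$, because $G$ is bounded above. If $\mu_0>0$, then $\max L_{\mu_0}=0\le L_{\mu_0}(X_*)$, and (\ref{unique}) applies. In both cases $X_*=1$, so $V_n=\E(X_n-1)^2\to0$.

By Taylor's formula, $\|X_n\|_d=\E X_n+O(V_n)$ for every degree $d$. Therefore
$$G(X_n)=\Big\langle\frac{\log\|X_n\|_a+\log\|X_n\|_b}2+\frac1b\log\cosh\Big(\frac b2\log\frac{\|X_n\|_b}{\|X_n\|_a}\Big)\Big\rangle\le\E\psi(X_n)+O(V_n^2).$$
Now (\ref{crit2}) and $J(x)\ge2r^2(x-1)^2$ give, for large $n$,
$$L_{\mu_n}(X_n)\le-2r^2(1-\mu_n/\lambda)V_n+O(V_n^2)\le0,$$
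a contradiction. So $\max L_\lambda=0$. If $G(X)\ge0$, the left side of (\ref{goal}) is at least $-L_\lambda(X)$, and (\ref{unique}) completes the proof of Theorem \ref{thm2}.
\end{proof}

It remains to prove (b). By (a), we may assume $\Delta\ge2$. The implied constants below depend only on $H$. Suppose that (\ref{crit2}) holds, that $t(H,X)\ge1$, and that $\E J(X)+\lambda(\E X-1)\le0$. Put
$$\rho=\E|X-1|,\qquad\sigma_0(x)=J(x)/\lambda-\big(\psi(x)-x+1\big)\ge0.$$
We must show that $\rho=0$. Our assumptions give $\E X\le1$ and $\E\psi(X)\le-\E\sigma_0(X)\le0$. So $\E(\psi(X)-X+1)\le\rho$. Every function $x^d-1-d(x-1)$ is nonnegative, and hence $\E|X^d-1|=O(\rho)$ for each degree $d$ of $H$.

Fix an edge. Put $\theta=b/a$, $F=X^a$, $m(y)=\int F(y,y')\,dy'$ and $B(x)=x^\theta-1-\theta(x-1)$. We claim that
\begin{equation}\label{approx}
2\int B(m)\le\iint B(F)+O(\rho^2).
\end{equation}
For $\theta\le2$ this follows from Theorem \ref{lothm}, since $B(\E F)=O(\rho^2)$. For $\theta>2$, let $\theta'=\theta/(\theta-1)\in(1,2)$ and
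$$B^*(t)=(\theta-1)\big((1+t)_+^{\theta'}-1\big)-\theta t.$$
Young's inequality says that $B(x)\ge\theta(x-1)t-B^*(t)$ for $x\ge0$, with equality at $t=x^{\theta-1}-1$. Let $g=m^{\theta-1}-1$, and apply the inequality with $x=F(y,y')$ and $t=g(y)+g(y')$. Integrating, we obtain
$$2\int B(m)-\iint B(F)\le\iint\Phi\big(g(y),g(y')\big),\qquad\Phi(t,t')=B^*(t+t')-B^*(t)-B^*(t').$$
We have $\Phi(t,t')=O(|tt'|)$. For $|t|,|t'|\le1/4$ this holds by smoothness. If, say, $|t|>1/4$, it follows from $\Phi(t,0)=0$ and $|\partial\Phi/\partial t'|\le\theta|t|^{\theta'-1}\le4\theta|t|$. Moreover, Jensen's inequality gives
$$\int|g|\le\int|m^\theta-1|\le\iint\big(B(F)+\theta|F-1|\big)=O(\rho).$$
This proves (\ref{approx}). It follows that
$$b\log N_{a,b}\le\int m^\theta-1\le\frac12(\E X^b-1)+\frac\theta2(\E X^a-1)+O(\rho^2).$$
By (\ref{holder}) we get $0\le\E\psi(X)+O(\rho^2)$, and so
\begin{equation}\label{small}
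\E\sigma_0(X)=O(\rho^2).
\end{equation}

The function $\psi(x)-x+1$ is at least $(x-1)^2/(2e)$ for $x\ge0$, and it is $O((x-1)^2)$ on $[0,2]$. Taking $x=1/r$ and $x=0$ in (\ref{crit2}) gives
\begin{equation}\label{lam}
\lambda\le\frac{2e\,r^2\log(1/r)}{(1-r)^2},\qquad\lambda\le2e\log\frac1{1-r}.
\end{equation}

First let $r$ be small. On $[0,1]$ we have $J(x)\ge r(1-x)^2/2$. By (\ref{lam}), $\sigma_0(x)\ge A_r(1-x)_+^2$, where $A_r\to\infty$ as $r\to0$. Since $\rho\le2\E(1-X)_+$, we get $\E\sigma_0(X)\ge A_r\rho^2/4$. For small enough $r$, (\ref{small}) forces $\rho=0$.

Next let $r$ be close to $1$. On $[1,1/r]$ we have $J(x)\ge\frac r{2(1-r)}(x-1)^2$. By (\ref{lam}), $\sigma_0(x)\ge A'_r(x-1)_+^2$, where $A'_r\to\infty$ as $r\to1$. Since $N_{a,b}\le\|X\|_\Delta$, (\ref{holder}) gives $\E X^\Delta\ge1$. Hence $1-\E X\le\E(X^\Delta-X)\le O(\E(X-1)_+)$, and so $\rho=O(\E(X-1)_+)$. Again (\ref{small}) forces $\rho=0$.

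This settles all $r$ outside an interval $[r_0,1-r_0]$, where $r_0>0$ depends only on $H$. On that interval $\lambda\to\infty$ uniformly as $p\to0$. So for small $p$, (\ref{lam}) shows that (\ref{crit}) fails there, and there is nothing to prove. This finishes the proof of Theorem \ref{main}.
\end{proof}

\section{Remarks and open questions}

For regular graphs, (\ref{crit}) is the condition of Theorem \ref{lzthm}. For paths it can be solved explicitly.

\begin{remark}
Let $H$ be the path with $e\ge2$ edges. Then $(p,r)$ is replica symmetric if and only if
$$\log\frac{1-p}p\le\Big(1+\frac{2r}{e-1}\Big)\cdot\frac{\log\frac r{1-r}}{2r-1},$$
where the last factor is read as $2$ at $r=1/2$.
\end{remark}

\begin{proof}
Substitute $\pi=1-1/e$ and $j'=\frac1{4(2r-1)}\log\frac r{1-r}$ in (\ref{pathcond}).
\end{proof}

For example, for the 2-edge path and $r=1/2$, the transition is at $p=1/(1+\exp(4))\approx0.018$. Theorem \ref{lzthm} gives replica symmetry only for $p\ge1/(1+\exp(2))\approx0.119$.

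The restrictions in Theorem \ref{main} cannot simply be dropped.

\begin{remark}\label{stars}
Let $H$ be the star with $k\ge16$ edges. Let $r=1-1/k$, and choose $p$ so that $\lambda=2$. Then (\ref{crit}) holds, but $(p,r)$ is not replica symmetric.
\end{remark}

\begin{proof}
Both sides of (\ref{crit2}) vanish together with their derivatives at $x=1$. Their second derivatives are $r/(x(1-rx))$ and $(k-1)x^{k-2}$. The first is at least the second, because $x^{k-1}(1-rx)$ takes its maximum $1/k$ at $x=1$. So (\ref{crit2}) holds.

Put $n=k-1$. For small $V>0$, let $f$ equal $\sqrt V$ on one half of $[0,1]$ and $-\sqrt V$ on the other half. Let
$$X(y,y')=1+m+f(y)+f(y')-(n-1)f(y)f(y'),$$
where the small constant $m$ is determined by $t(H,X)=\int(1+m+f)^k=1$. Then $rX$ is a graphon, and
$$m=-\frac n2V+\frac{n(2n^2-3n-2)}{24}V^2+O(V^3).$$
Up to errors of $O(V^3)$, the second, third and fourth moments of $X-1$ are
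$$2V+\big(n^2/4+(n-1)^2\big)V^2,\qquad-(9n-6)V^2,\qquad8V^2.$$
The corresponding derivatives of $J$ at $1$ are $n$, $n(n-1)$ and $2n(n^2-n+1)$. Taylor's formula gives
$$\E J(X)+2(\E X-1)=\frac{n^2(14-n)}{24}V^2+O(V^{5/2}).$$
Since $n\ge15$, this is negative for small $V$.
\end{proof}

Two questions arise from this example.

\begin{question}
For which graphs is (\ref{crit}) sufficient at every pair $(p,r)$? In particular, is this so for the stars with $3\le k\le15$ edges?
\end{question}

Theorem \ref{main} covers $k=2$, and Remark \ref{stars} excludes $k\ge16$.

\begin{question}
Can two graphs with the same degree sequence have different replica symmetric regions?
\end{question}

By Theorem \ref{main}, such graphs must have $\Delta>2\delta$, and their regions must agree for small $p$.

\end{document}
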